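\documentclass[11pt]{amsart}

\usepackage[a4paper, total={6.5in, 9.2in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\CC}{\mathbb C}
\newcommand{\CA}{\mathcal C_A}
\newcommand{\CTL}{\mathcal C_{\TL}}
\newcommand{\CBr}{\mathcal C_{\Br}}
\newcommand{\CP}{\mathcal C_P}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}

\title{Representation stability for diagram algebras via highest weights}
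\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of Patzt's three representation stability theorems for the Temperley--Lieb, Brauer, and partition algebras. It uses no branching rules for these algebras and improves the stable ranges in the last two cases.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of representations is stable in the sense of Church--Farb \cite{CF} if, roughly, its decomposition into irreducibles eventually stops changing. For the symmetric groups, Church--Ellenberg--Farb \cite{CEF} traced this behavior to finiteness properties of modules over the category $\FI$. Patzt \cite{P} constructed analogous categories $\CTL$, $\CBr$, and $\CP$ for three families of diagram algebras and showed that their finitely presented modules are representation stable. This paper gives a simpler proof.

We work over $\CC$ and, like Patzt, with a parameter $\delta\neq0$. A \emph{diagram} is a set partition of the left dots $-1,\dots,-n$ and the right dots $1,\dots,n$. The diagrams form a basis of the partition algebra $P_n$. They are multiplied by concatenation, and each component confined to the middle is replaced by a factor $\delta$. The perfect matchings span the Brauer algebra $\Br_n$, and the planar perfect matchings span the Temperley--Lieb algebra $\TL_n$.

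In the following theorems, $V$ is a finitely presented module with generators in degrees $\le g$ and relations in degrees $\le r$. Each $V_n$ is assumed semisimple, as the definition of representation stability in \cite{P} requires. This is automatic if the algebras are semisimple, and Section~\ref{sec:nonss} treats the case where it fails.

\begin{thmA}\label{thmA}
Such a $\CTL$-module is representation stable for $n\ge g+\max(g,r)$.
\end{thmA}

\begin{thmA}\label{thmB}
Such a $\CBr$-module is representation stable for $n\ge g+\max(g,r)$.
\end{thmA}

\begin{thmA}\label{thmC}
Such a $\CP$-module is representation stable for $n\ge \frac32\big(g+\max(g,r)\big)$.
\end{thmA}

The ranges stated in \cite{P} are $g+\max(g,r)$, $2g+\max(g,r)$, and $2g+2\max(g,r)$. For the partition algebras, a uniform range requires a correction to the labels used there. We prove the statement with the original labels as well, see Remark~\ref{rem:labels}.\footnote{All references to \cite{P} are to the preprint of September 2020. We have not consulted the later journal version.}

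Patzt's proof begins with a branching rule for each family. These come from Hecke algebras, from tensor products of representations of orthogonal groups, and from reduced Kronecker coefficients. He uses them to compute the coinvariants of the simple modules, and then recovers the multiplicities from the coinvariants one family at a time, by a double induction in the Brauer case. We instead write down an isomorphism between the multiplicity spaces. Tensoring with colored half diagrams turns $V$ into a $\GL_N$-equivariant module over $\CC[x_1,\dots,x_N]$, whose spaces of highest weight vectors are the multiplicity spaces of the $V_n$. Free modules go to free modules (Proposition~\ref{prop:free}), and it follows that multiplication by $x_1$ is the desired isomorphism (Lemma~\ref{lem:x1}). We quote only the classification of the simple modules of the three algebras and textbook facts about $\GL_N$.

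Several ingredients have precedents. The basis and the count in Proposition~\ref{prop:free} are modeled on those in \cite[Sections 2 and 3.2]{P}. Sam--Snowden \cite{SSGL} study $\FI$-modules as equivariant modules over a polynomial ring, and in their dictionary Lemma~\ref{lem:x1} is a version of \cite[Prop.~3.3.3]{CEF}. Comparing multiplicities by multiplying with a highest weight vector is a classical device, see for example Brion \cite{Brion}. Borisov \cite{Bo} passes from stable weight multiplicities to stable decompositions using symmetric functions. Later work on Patzt's categories has concerned local noetherianity. Gan--Ta \cite{GT} proved it for semisimple parameters, and Muljat--Ta \cite{MT} proved it for $\CBr$ and $\CP$ with any parameter. The latter ask whether the same holds for $\CTL$, and Section~\ref{sec:nonss} shows that it does over $\CC$.

\section{Stability categories and half diagrams}

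Let $A$ stand for $\TL$, $\Br$, or $P$. We embed $A_m\otimes A_{n-m}$ in $A_n$, with the first factor on the dots numbered $1,\dots,m$ and the second on those numbered $m+1,\dots,n$. On the trivial module $\CC$, permutation diagrams act by $1$ and all other diagrams by $0$. The category $\CA$ has the objects $0,1,2,\dots$ and the morphism spaces
\[ \Hom_{\CA}(m,n)=A_n\otimes_{A_{n-m}}\CC \]
for $m\le n$, and zero for $m>n$. Composition is $(a\otimes1)\circ(b\otimes1)=ab\otimes1$.

A \emph{$\CA$-module} $V$ is a linear functor from $\CA$ to vector spaces. It provides $A_n$-modules $V_n$ and $A_n$-linear maps $\phi_n\colon V_n\to V_{n+1}$ induced by $1\otimes1$. If $A\ne\TL$ and $s_i$ is the transposition $(i\ i+1)$, then
\begin{equation}\label{eq:swap}
s_{n+1}\phi_{n+1}\phi_n=\phi_{n+1}\phi_n.
\end{equation}
Put $M(m)=\Hom_{\CA}(m,-)$. A \emph{finite presentation} with generators in degrees $\le g$ and relations in degrees $\le r$ is an exact sequence
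\begin{equation}\label{eq:pres}
M'\longrightarrow M\longrightarrow V\longrightarrow0,
\end{equation}
where $M$ and $M'$ are finite direct sums of modules $M(m)$ with $m\le g$ and $m\le r$, respectively.

Fix a number $N\ge1$ of colors, with $N=1$ if $A=\TL$. Let $U$ be the vector space with basis $x_1,\dots,x_N$, and let $S=\Sym U=\CC[x_1,\dots,x_N]$. An \emph{equivariant $S$-module} is an $S$-module $Q$ that is also a direct sum of polynomial representations of $\GL(U)$, such that the multiplication $U\otimes Q\to Q$ is equivariant. For a weight $\alpha\in\mathbb Z^N$ write $|\alpha|=\alpha_1+\dots+\alpha_N$. A polynomial representation has \emph{degree $\le a$} if all its weights satisfy $|\alpha|\le a$. For $a<0$ this means that it is zero.

\begin{Def}
A \emph{half diagram} on $n$ dots is a set partition of $\{1,\dots,n\}$ in which some blocks carry a color from $\{1,\dots,N\}$. For $\Br$ and $\TL$, the colored blocks must be singletons and the uncolored blocks must be pairs. For $\TL$ we also require planarity: any dot between the two dots of a pair is paired with another dot between them. Let $T_{n,p}$ be the vector space with basis the half diagrams on $n$ dots with $p$ colored blocks, and let $T_n=\bigoplus_pT_{n,p}$.
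\end{Def}

The algebra $A_n$ acts on $T_{n,p}$ from the right by the usual rule for cell modules. To compute $tD$, attach $t$ to the left dots of the diagram $D$. The result is zero if two colored blocks get joined or if one does not reach the right dots. Otherwise it is the half diagram induced on the right dots, times $\delta$ for each component that misses them. The colorings of $p$ given blocks form a basis of $U^{\otimes p}$, so $\GL(U)$ also acts on $T_{n,p}$. The two actions commute, since $D$ only carries the colors along.

For a $\CA$-module $V$ and $j\ge0$, define
\[ F_j(V)=\bigoplus_{n\ge j}T_{n,n-j}\otimes_{A_n}V_n,\qquad x_c\cdot(t\otimes v)=(t\sqcup c)\otimes\phi_n(v), \]
where $t\sqcup c$ is $t$ with a new singleton $\{n+1\}$ of color $c$. The operators $x_c$ are well defined because $t\mapsto t\sqcup c$ and $\phi_n$ are $A_n$-linear. They commute by \eqref{eq:swap}; for $\TL$ there is only one. Thus $F_j$ is a right exact functor from $\CA$-modules to equivariant $S$-modules.

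Put $\kappa=1$ for $\TL$ and $\Br$, and $\kappa=\frac32$ for $P$.

\begin{prop}\label{prop:free}
There is an isomorphism of equivariant $S$-modules $F_j(M(m))\cong S\otimes W$, where $W$ is a polynomial representation of degree $\le\kappa m-j/2$.
\end{prop}

\begin{proof}
Let $n\ge m$. Call the dots $1,\dots,m$ the \emph{head} and the others the \emph{tail}. The space $T_n\otimes_{A_n}M(m)_n=T_n\otimes_{A_{n-m}}\CC$ is the quotient of $T_n$ by the relations $tD=t$ for the permutations $D\in A_{n-m}$ and $tD=0$ for the other diagrams $D\in A_{n-m}$. Call a half diagram \emph{bad} if two tail dots share a block or some tail dot is an uncolored singleton, and \emph{good} otherwise.

The relations of the second kind say exactly that the bad half diagrams vanish. Indeed, a diagram $D$ that is not a permutation has two right dots in one block or a right dot that is a singleton, so $tD$ is a multiple of a bad half diagram. Conversely, let $t$ be bad. Suppose it has an uncolored block $B$ inside the tail; for $\TL$ we can choose $B=\{k,k+1\}$. Then $tD=\delta t$, where $D$ has the blocks $B$ and $-B$ and is the identity elsewhere. If there is no such block, then $A=P$ and two tail dots $k,l$ share a block. Then $tD=t$, where $D$ has the block $\{\pm k,\pm l\}$ and is the identity elsewhere.

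Hence $F_j(M(m))$ has a basis of good half diagrams, taken up to the permutations in $A_{n-m}$. In a good half diagram, each tail dot is a colored singleton or is joined to the head. We may move the tail singletons to the end; for $\TL$, planarity has already put them there. So each basis element is a monomial in the $x_c$ times a basis element without tail singletons. Both factors are unique: the first lists the colors of the tail singletons, and the second is obtained by deleting them. Therefore multiplication $S\otimes W\to F_j(M(m))$ is an isomorphism, where $W$ is the subrepresentation spanned by the basis elements without tail singletons.

Take a basis element of $W$ with $n$ dots and $p$ colored blocks. Every block meets the head and contains at most one tail dot, so $p\le m$ and $n-m\le m$. For $\TL$ and $\Br$ the colored blocks contain no tail dot, so even $p+(n-m)\le m$. In all cases $2p+j=p+n\le2\kappa m$.
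\end{proof}

\section{Representation stability}

We first identify multiplicity spaces with spaces of highest weight vectors. After stating the definition of representation stability, we deduce the main theorems. The facts we use about $\GL(U)$ are complete reducibility, highest weight theory, Schur--Weyl duality, and Pieri's rule \cite[Lectures 6 and 15]{FH}.

For a representation $Q$ of $\GL(U)$ and $\mu\in\mathbb Z^N$, let $Q_\mu$ be the weight space. The space of highest weight vectors is
\begin{equation}\label{eq:hw}
Q^\mu=\ker\Big(Q_\mu\xrightarrow{\ (E_i)\ }\bigoplus_{i=1}^{N-1}Q_{\mu+\eps_i-\eps_{i+1}}\Big).
\end{equation}
Here the $\eps_i$ are the unit vectors, and $E_i\in\mathfrak{gl}(U)$ sends $x_{i+1}$ to $x_i$ and kills the other $x_k$. If $Q$ is polynomial, then $Q^\mu=0$ unless $\mu$ is a partition.

\subsection{Simple modules of $\TL_n$, $\Br_n$, $P_n$}

For $\Br_n$ and $P_n$, the right \emph{cell module} of a partition $\mu$ of $p$ is
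\[ \Delta_n(\mu)=\fS_p(\mu)\otimes_{\CC\fS_p}L_{n,p}. \]
Here $\fS_p(\mu)$ is the Specht module of the symmetric group $\fS_p$, and $L_{n,p}$ is spanned by the half diagrams whose colored blocks are numbered bijectively by $1,\dots,p$. For $\TL_n$ we only consider $\mu=(p)$, and $\Delta_n(\mu)=T_{n,p}$.

\begin{thm}[{\cite[Sections 3, 4, 6]{GL}, \cite{Xi}}]
For $\delta\ne0$, the quotient of each nonzero $\Delta_n(\mu)$ by its radical is simple. Every simple right $A_n$-module arises in this way from exactly one $\mu$.
\end{thm}

Let $A_n(\mu)$ be the left module dual to this quotient. For a finite-dimensional $A_n$-module $X$, put
\[ c_\mu(X)=\dim\big(\Delta_n(\mu)\otimes_{A_n}X\big)=\dim\Hom_{A_n}(\Delta_n(\mu),X^*). \]
If $X$ is semisimple, the theorem shows that $c_\mu(X)$ is the multiplicity of $A_n(\mu)$ in $X$.

Let $\mu$ have at most $N$ rows. For $\Br$ and $P$ we have $T_{n,p}=U^{\otimes p}\otimes_{\CC\fS_p}L_{n,p}$. By Schur--Weyl duality, its $\mu$-isotypic summand is the tensor product of $\Delta_n(\mu)$ with the irreducible representation of highest weight $\mu$. For $\TL$ this is true by definition. Consequently
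\begin{equation}\label{eq:mult}
c_\mu(X)=\dim\,(T_n\otimes_{A_n}X)^\mu.
\end{equation}

\subsection{Definition of representation stability}

For a partition $\lambda$ write $\lambda[p]=(p-|\lambda|,\lambda_1,\lambda_2,\dots)$. Given $V$ and $j\ge0$, let $c_{\lambda,j,n}=c_{\lambda[n-j]}(V_n)$, which we read as zero if $\lambda[n-j]$ is not a partition. For $\TL$ only $\lambda=\emptyset$ is allowed. If $V_n$ is semisimple, then
\[ V_n\cong\bigoplus_{\lambda,j}A_n(\lambda[n-j])^{\oplus c_{\lambda,j,n}}. \]

\begin{Def}\label{def:stab}
The module $V$ is \emph{representation stable} for $n\ge n_0$ if the following hold for all $n\ge n_0$.
\begin{description}
\item[Injectivity] $\ker\phi_n=0$.
\item[Surjectivity] $A_{n+1}\cdot\phi_n(V_n)=V_{n+1}$.
\item[Multiplicity stability] $c_{\lambda,j,n}=c_{\lambda,j,n+1}$ for all $\lambda$ and $j$.
\end{description}
\end{Def}

\begin{rem}\label{rem:labels}
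For $\TL$ and $\Br$ only even $j=2i$ contribute, and this is the definition in \cite{P}, where our $\TL_n((n-2i))$ carries the label $(n-i,i)$. For the partition algebras, \cite{P} asks instead that the multiplicity of $P_n(\lambda)$ be eventually constant for fixed $\lambda$, and its proof takes the trivial module to be $P_n(\emptyset)$. The trivial module is in fact $P_n((n))$. As $M(0)_n$ is trivial for all $n$, there can be no range independent of $\lambda$ with fixed labels. For each single $\lambda$ the fixed-label statement is true, and it is the last assertion of Theorem~\ref{thm:main}.
\end{rem}

\subsection{From highest weight vectors to representation stability}

\begin{lem}\label{lem:x1}
Let $S\otimes W'\to S\otimes W\to Q\to0$ be an exact sequence of equivariant $S$-modules, where $W$ has degree $\le a$, $W'$ has degree $\le b$, and $a\le b$. Then
\[ x_1\colon Q^\mu\longrightarrow Q^{\mu+\eps_1} \]
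is bijective for all $\mu\in\mathbb Z^N$ with $|\mu|\ge a+b$.
\end{lem}

\begin{proof}
Multiplication by $x_1$ commutes with the $E_i$, because $E_ix_1=0$. So the map is defined.

Suppose that $\mu_1\ge b$, and let $\alpha$ be any weight with $\alpha_1\ge b$. If the product of a monomial and a weight vector of $W$ has weight $\alpha+\eps_1$, then the monomial is divisible by $x_1$. Hence $x_1\colon(S\otimes W)_\alpha\to(S\otimes W)_{\alpha+\eps_1}$ is bijective. The same holds for $S\otimes W'$, and thus for the cokernel $Q$. This applies to every weight in \eqref{eq:hw}, so $x_1$ is bijective on the kernels.

Suppose that $\mu_1<b$, so that $\mu_2+\dots+\mu_N>a$. By Pieri's rule, a constituent of $\Sym^kU\otimes W$ has at least $k$ boxes in its first row, and so at most $a$ boxes in the other rows. Thus $Q^\mu$ and $Q^{\mu+\eps_1}$ are both zero.
\end{proof}

We can now prove Theorems~\ref{thmA}, \ref{thmB}, and \ref{thmC} together.

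\begin{thm}\label{thm:main}
Let $V$ be a $\CA$-module with a finite presentation \eqref{eq:pres}, and let $n\ge\kappa(g+\max(g,r))$. Then surjectivity and multiplicity stability hold at $n$. If $V_n$ is semisimple, then so does injectivity. Moreover, for every partition $\lambda$ we have $c_\lambda(V_k)=0$ for all $k>|\lambda|+2\kappa g$.
\end{thm}

\begin{proof}
For $m\le n$, the $A_{n+1}$-module $M(m)_{n+1}$ is generated by $1\otimes1=\phi_n(1\otimes1)$. As $g\le n$, this gives surjectivity.

Fix $\lambda$ and $j$. Let $N$ be one more than the number of rows of $\lambda$, and put $\mu=\lambda[n-j]\in\mathbb Z^N$. Apply $F_j$ to \eqref{eq:pres}. By Proposition~\ref{prop:free}, the result is a presentation of $Q=F_j(V)$ as in Lemma~\ref{lem:x1}, with
\[ a=\kappa g-j/2\qquad\text{and}\qquad b=\kappa\max(g,r)-j/2. \]
Since $|\mu|=n-j\ge a+b$, the map $x_1\colon Q^\mu\to Q^{\mu+\eps_1}$ is bijective. By \eqref{eq:mult}, this gives $c_{\lambda,j,n}=c_{\lambda,j,n+1}$.

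If $V_n$ is semisimple, then $K=\ker\phi_n$ is a direct summand of it. So $(T_n\otimes_{A_n}K)^\mu$ is a subspace of $Q^\mu$. This subspace is killed by $x_1$ and therefore vanishes. As $\lambda$ and $j$ were arbitrary, \eqref{eq:mult} shows that $K$ has no simple summand. Thus $K=0$.

Finally, if $j>2\kappa g$, then $a<0$ and $F_j(V)=0$ for every $N$. Taking $j=k-|\lambda|$ gives the last assertion.
\end{proof}

\begin{rem}
For $V=M(m)$ with $m\ge1$, the range is $n\ge2\kappa m$, and this is sharp. For $\TL$ and $\Br$, the half diagram with $m$ nested pairs shows that $c_{\emptyset,2m,2m}\ne0$. For $P$, the half diagrams with the colored blocks $\{k,m+k\}$, $1\le k\le m$, generate a summand $S\otimes U^{\otimes m}$ of $F_m(V)$, so $c_{(m),m,3m}\neq0$. One degree earlier, the corresponding labels $(-1)$ and $(m-1,m)$ are not partitions.
\end{rem}

\subsection{Modules that are not semisimple}\label{sec:nonss}

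This subsection is not needed for Theorems~\ref{thmA}--\ref{thmC}. We include it because \cite[Theorem B]{P} admits negative integers $\delta$, for which $\Br_n$ need not be semisimple \cite{Rui}; an example is $\Br_3$ with $\delta=-2$. Then $V_n$ need not be a sum of simple modules, but Definition~\ref{def:stab} still makes sense, and Theorem~\ref{thm:main} gives everything except injectivity. The next proposition supplies it. Thus \emph{for every $\delta\ne0$, every finitely presented $\CA$-module is representation stable for large $n$.}

The proof combines the coface maps of Evans--Gohm--K\"ostler \cite[Thm.~3.1]{EGK}, a count as in \cite{MT}, and the leading term argument of Sam--Snowden \cite{SSGr}. For $\TL$ it also works when $\delta=0$.

\begin{prop}
Every submodule of a finitely generated $\CA$-module $V$ is finitely generated. In particular, $\phi_n$ is injective for large $n$.
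\end{prop}

\begin{proof}
For $\TL$, put $s_i=1-ze_i$, where $z+z^{-1}=\delta$ and $e_i$ is the usual generator with the blocks $\{i,i+1\}$ and $\{-i,-i-1\}$. In all three cases, the $s_i$ satisfy \eqref{eq:swap} and the braid and quadratic relations of a Hecke algebra. So the subalgebras $H_n\subset A_n$ they generate satisfy $H_{n+1}=\sum_{i=1}^{n+1}s_i\cdots s_nH_n$. Define $\iota_i=s_i\cdots s_n\phi_n\colon V_n\to V_{n+1}$ for $1\le i\le n+1$. For $i\le k$,
\[ \iota_i\iota_k=(s_i\cdots s_{n+1})(s_k\cdots s_n)\phi_{n+1}\phi_n=(s_{k+1}\cdots s_{n+1})(s_i\cdots s_{n+1})\phi_{n+1}\phi_n=\iota_{k+1}\iota_i. \]
These are the coface identities. Hence the increasing injections $f\colon\{1,\dots,m\}\to\{1,\dots,n\}$ act functorially on $V$, with the one omitting only $i$ acting by $\iota_i$.

We claim that $M(m)_{n+1}=H_{n+1}\phi_n(M(m)_n)$ for $n\ge4m$, so that $M(m)_{n+1}=\sum_i\iota_iM(m)_n$. For $\TL$ this holds because $H_{n+1}=A_{n+1}$. Otherwise, let $D\in A_{n+1}$ be a diagram with $D\otimes1\ne0$. As in Proposition~\ref{prop:free}, its right tail dots lie in distinct blocks, none of which is a singleton. At least $n+1-2m>(n+1)/2$ of these blocks contain no other right dot, so one of those contains exactly one left dot. Thus $D\in\fS_{n+1}A_n\fS_{n+1-m}$, which proves the claim.

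It follows that there are finitely many $v_k\in V_{m_k}$ such that the vectors $fv_k$ span $V$. In each degree, order the pairs $(k,f)$ lexicographically by $(k,f(1),f(2),\dots)$. The map $(k,f)\mapsto(k,hf)$ preserves this order for every increasing injection $h$. The \emph{lead} of $0\ne y\in V_n$ is the least pair such that $y$ is a combination of the vectors $fv_k$ up to that pair. Now $f'$ has the form $hf$ exactly when each of the $m_k+1$ gaps in its image is at least as long as the corresponding gap for $f$. By Dickson's lemma, a submodule $K$ therefore contains finitely many $y_i$ such that the lead of any $0\ne y\in K_n$ is obtained from the lead of some $y_i$ by applying some $h$. Subtracting a multiple of $hy_i$ from $y$ gives zero or lowers the lead. By induction, the $y_i$ generate $K$.

The kernels of the $\phi_n$ form a submodule on which all morphisms that raise the degree vanish. As it is finitely generated, it is zero in large degrees.
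\end{proof}

\end{document}
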